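\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Covering a High-Dimensional Cube by Smaller Cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $d-O(\log^4 d)$ smaller cubes, in arbitrary orientations, are needed to cover the $d$-dimensional unit cube. Since $d+1$ suffice, this solves the cube covering problem of Kuperberg and Fejes T\'oth asymptotically.
\end{abstract}

\maketitle

Let $q(d)$ be the least number of cubes of sidelength less than $1$ whose union contains the unit cube of $\R^d$. The covering cubes may be translated and rotated independently. If they are all kept parallel to the unit cube, then each contains at most one of its vertices, and exactly $2^d$ are needed. Rotations change the answer completely. A slight tilt shortens the projection of an edge by a second-order amount, and this is enough for a smaller cube to contain an entire facet (this is Prince Rupert's phenomenon, see \cite{hsw}). In particular, two smaller cubes already cover all $2^d$ vertices.

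In 1997, W.~Kuperberg and G.~Fejes T\'oth posed the problem of determining $q(d)$, and recorded the bound
\[q(d)\le d+1\]
(see \cite{kft}). The question was raised again in \cite{kuperberg} and in \cite[Question 7]{bdy}, and the conjectured answer is $q(d)=d+1$ (see, for example, \cite{dlt}). This is elementary for $d\le 2$. In December 2026, Long gave a computer-assisted proof that $q(3)=4$ (see \cite{long}, from which we take this history). His proof is a case analysis specific to three dimensions, and we know of no earlier lower bound for $q(d)$ that tends to infinity with $d$. We prove that the conjectured value is correct up to a polylogarithmic additive error:

\begin{theorem}\label{thm-main}
For $d\ge 2$, the least number of smaller cubes that cover the unit cube of $\R^d$ satisfies
\[d-O(\log^4 d)\le q(d)\le d+1.\]
In particular, $q(d)/d\to 1$ as $d\to\infty$.
\end{theorem}

The conjecture is equivalent to the statement that every new dimension costs exactly one more cube. We obtain this for almost all dimensions:

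\begin{corollary}\label{cor-main}
For $x\ge2$, the equality $q(d+1)=q(d)+1$ holds for all but $O(\log^4 x)$ positive integers $d\le x$.
\end{corollary}

We do not remove the error term, so the exact equality $q(d)=d+1$ remains open for $d\ge4$.

Section \ref{s-upper} contains a short proof of the known upper bound. For the lower bound, we look for an uncovered point at random, on the faces of the cube where the coordinates in a certain small set $S$ are extreme. This random point is defined in Section \ref{s-point}. In Sections \ref{s-first} and \ref{s-second} we give two estimates for the probability that a given cube contains it, one for large tilts and one for small tilts. The second applies however small the tilts are, provided that they lean towards coordinates outside $S$. In Section \ref{s-exits} we use Brouwer's fixed point theorem to arrange this for all the cubes at once, at the cost of one coordinate per cube. These steps are combined in Section \ref{s-proof}.

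\subsection*{Notation}
All implied constants are absolute. We write $L=\log d$ for the natural logarithm, $[d]=\{1,\dots,d\}$, and $y_+=\max(y,0)$. From Section \ref{s-point} on, $d$ is assumed to be sufficiently large. The standard basis of $\R^d$ is $e_1,\dots,e_d$, the Euclidean norm is $|\cdot|$, and the operator norm is $\|\cdot\|$. For $I\subset[d]$ we regard $\R^I$ as a coordinate subspace of $\R^d$, and $a_I$ is the projection of a vector $a$ onto it. The orthogonal projection onto a general subspace $V$ is $\Pi_V$. For a random variable $Y$ we put $\|Y\|_r=(\E|Y|^r)^{1/r}$.

We use the Chernoff--Hoeffding bounds in the following forms (see \cite{hoeffding}). If $Y$ is a sum of independent random variables with values in $[0,1]$, and $\E Y\le\mu$, then
\begin{equation}\label{eq-chernoff}
\PP(Y\ge2\mu)\le e^{-\mu/3}\quad\text{and}\quad \PP(Y\le\E Y-s)\le e^{-s^2/(2\mu)}\qquad(\mu,s>0).
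\end{equation}
If $\eps$ is a vector of independent uniform signs, then
\begin{equation}\label{eq-hoeffding}
\PP\big(|\langle a,\eps\rangle|>s|a|\big)\le2e^{-s^2/2}\qquad(s>0).
\end{equation}

\section{Covering by \texorpdfstring{$d+1$}{d+1} Cubes}\label{s-upper}
We rescale so that the set to be covered is $C_d=[-1,1]^d$. From now on, a \textit{cube} means a congruent copy of the open cube $(-1,1)^d$. Every closed cube of sidelength less than $2$ lies in such a cube. Conversely, by compactness, the members of a finite covering of $C_d$ by such cubes can all be shrunk slightly. Thus $q(d)$ is the least number of cubes that cover $C_d$.

\begin{lemma}\label{lem-step}
For every $d\ge1$ we have $q(d+1)\le q(d)+1$. Consequently, $q(d)\le d+1$.
\end{lemma}

\begin{proof}
We claim that for every $k\ge0$ there are $w\in(0,1)$ and an orthogonal map which takes $[-1,1]^k\times[-w,w]$ into $(-1,1)^{k+1}$. This is clear for $k=0$. Suppose that $w$ works for $k-1$. Choose $\varphi\in(0,\pi/2)$ with $\sin\varphi<w$, and then $w'\in(0,1)$ so small that
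\[\cos\varphi+w'\sin\varphi<1\quad\text{and}\quad\sin\varphi+w'\cos\varphi<w.\]
Rotating the last two coordinates through $\varphi$ takes $[-1,1]^k\times[-w',w']$ into $[-1,1]^{k-1}\times(-1,1)\times(-w,w)$. Applying the map for $k-1$ to all coordinates except the $k$th proves the claim.

It follows that one cube in $\R^{d+1}$ contains $C_d\times[1-w,1]$ for some $w\in(0,1)$. The rest of $C_{d+1}$ is covered by the cubes $Q\times(-1-w/2,\,1-w/2)$, where $Q$ runs over a covering of $C_d$. The second assertion follows because $q(1)=2$.
\end{proof}

\section{Tilts, Exits and a Random Point}\label{s-point}
Every cube can be written as
\[Q=\{x\in\R^d:\ |\langle u_i,x\rangle+b_i|<1\text{ for all }i\in[d]\},\]
where $u_1,\dots,u_d$ are the rows of an orthogonal matrix $U=(U_{ij})$. Each row and each column of $U$ has at most one entry whose square exceeds $1/2$. By reordering the pairs $(u_i,b_i)$ and changing their signs, we may assume that all such entries are positive and lie on the diagonal. We fix one such representation for each cube.

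Define the \textit{tilt} $\theta_i\ge0$ of the $i$th row by
\[\theta_i^2=1-\max_jU_{ij}^2.\]
By our normalization,
\begin{equation}\label{eq-normal}
\theta_i^2<\tfrac12\quad\text{implies}\quad U_{ii}=\sqrt{1-\theta_i^2}\quad\text{and}\quad\sum_{j\ne i}U_{ij}^2=\theta_i^2.
\end{equation}
For each $i$, fix an index $f(i)\ne i$ which maximizes $|U_{ij}|$ over $j\ne i$. This associates with $Q$ a map $f:[d]\to[d]$ without fixed points. For any such map and any $S\subset[d]$, we call $i$ an \textit{exit} of $S$ if $i\in S$ and $f(i)\notin S$.

Now let $S\subset[d]$ and $J=[d]\setminus S$. Let $\eps$ be uniform on $\{-1,1\}^d$, and let $g$ be an independent standard Gaussian vector in $\R^J$. Define the random point $X$ by
\[X_j=\begin{cases}\eps_j&\text{if }j\in S,\\[2pt] \frac{99}{100}\eps_j+\tau g_j&\text{if }j\in J,\end{cases}\qquad\text{where }\tau=\frac1{200\sqrt L}.\]
It can leave $C_d$ only if $|g_j|>2\sqrt L$ for some $j$, so
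\begin{equation}\label{eq-inside}
\PP(X\notin C_d)\le 2d\,e^{-2L}=\frac2d.
\end{equation}
We write
\[\pi_S(Q)=\PP(X\in Q).\]
Given somewhat fewer than $d$ cubes, our aim is to find one set $S$ such that $\pi_S(Q)\le d^{-2}$ for each of them.

\section{The First Estimate: Large Tilts}\label{s-first}

\begin{lemma}\label{lem-large}
For every cube $Q$ and every $S\subset[d]$,
\[\pi_S(Q)\le\exp\Big(-\frac1{40000}\sum_{i\in S}\theta_i^2\Big).\]
\end{lemma}

\subsection*{Setup}
We use two standard inequalities. The first is a form of Talagrand's convex distance inequality \cite[Theorem 4.1.1]{talagrand}. If a random vector $Y$ has independent coordinates with values in $[-1,1]$, and $G\subset\R^d$ is convex and nonempty, then
\begin{equation}\label{eq-talagrand}
\PP(Y\in G)\cdot\E\exp\big(\dist(Y,G)^2/16\big)\le1.
\end{equation}
The second is Bonami's inequality (see \cite[Chapter 9]{odonnell}). If $Z$ is a polynomial of degree at most $2$ in independent uniform signs, then $\|Z\|_4\le3\|Z\|_2$. By H\"older's inequality, this gives
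\begin{equation}\label{eq-bonami}
\|Z\|_1\ge\|Z\|_2/9.
\end{equation}

Condition on $g$, and put $Y=X-\tau g$ and $G=Q-\tau g$. There are constants $\beta_i$ such that
\[\dist(Y,G)^2=\sum_{i=1}^d\big(|\langle u_i,Y\rangle+\beta_i|-1\big)_+^2.\]
Since $Y$ is symmetric, the expectation of the $i$th term is an even convex function of $\beta_i$, and so it is least at $\beta_i=0$. By (\ref{eq-talagrand}) and Jensen's inequality, it therefore suffices to prove that
\begin{equation}\label{eq-row}
\big\|(|\langle u_i,Y\rangle|-1)_+\big\|_2\ge\theta_i/50\qquad\text{for all }i\in S.
\end{equation}

\subsection*{Estimating one row}
Let $T=\langle u_i,\eps\rangle$ and $Z=T^2-1$. Then $\E Z=0$ and
\[\E Z^2=2\Big(1-\sum_jU_{ij}^4\Big)\ge2\theta_i^2.\]
Thus (\ref{eq-bonami}) gives $\E Z_+=\frac12\|Z\|_1\ge\sqrt2\,\theta_i/18$. Now $Z_+=(|T|-1)_+(|T|+1)$ and $\||T|+1\|_2\le2$, so by the Cauchy--Schwarz inequality
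\[\|(|T|-1)_+\|_2\ge\sqrt2\,\theta_i/36.\]
On the other hand, $\|T-\langle u_i,Y\rangle\|_2=|(u_i)_J|/100$. We have $|(u_i)_J|\le\sqrt2\,\theta_i$. Indeed, this is trivial if $\theta_i^2\ge1/2$, and otherwise it follows from (\ref{eq-normal}) because $i\notin J$. As $y\mapsto(|y|-1)_+$ is $1$-Lipschitz, the left-hand side of (\ref{eq-row}) is at least
\[\sqrt2\Big(\frac1{36}-\frac1{100}\Big)\theta_i\ge\frac{\theta_i}{50}.\]
This proves Lemma \ref{lem-large}.

\section{The Second Estimate: Small Tilts}\label{s-second}
Januszewski \cite{januszewski} observed that if a unit square meets two parallel lines more than one unit apart, then the two chords have total length less than $1$. The next lemma is in the same spirit. We take $2^n$ parallel sections of $Q$, and show that their total measure is exponentially smaller than $2^n$, because after small translations they overlap very little.

\begin{lemma}\label{lem-small}
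Let $Q$ be a cube, let $D\subset S\subset[d]$, and suppose that $n=|D|$ satisfies $2000L^2\le n\le\sqrt d$. Put $\kappa=n/(400L)$, and assume the following.
\begin{enumerate}[(a)]
\item Every $i\in D$ is an exit of $S$ and satisfies $\theta_i^2\le1/(400n)$.
\item There are vectors $v_j\in\R^d$, for $j\in S$, such that $\sum_{j\in S}|v_j|^2\le\kappa$ and
\[\langle u_i-e_i,v_j\rangle=U_{ij}\qquad\text{whenever }i\in D,\ j\in S,\ i\ne j.\]
\end{enumerate}
Then $\pi_S(Q)\le d^{-2}$.
\end{lemma}

\subsection*{Setup}
Let $M$ and $W$ be the submatrices of $U$ with rows in $D$ and with columns in $D$ and $J$, respectively. Let $w_i$ be the length of the $i$th row of $W$, and let $A$ be the matrix with rows $u_i-e_i$ for $i\in D$. By (a) and (\ref{eq-normal}), for $i\in D$ we have
\begin{equation}\label{eq-sizes}
|u_i-e_i|^2=2-2U_{ii}\le2\theta_i^2\quad\text{and}\quad\theta_i/\sqrt d\le|U_{i,f(i)}|\le w_i\le\theta_i.
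\end{equation}
From this and the orthonormality of the $u_i$ we get
\begin{equation}\label{eq-A}
\|A\|^2\le2\sum_{i\in D}\theta_i^2\le\frac1{200}\quad\text{and}\quad AA^{\mathsf T}=2\,\mathrm{Id}-M-M^{\mathsf T}.
\end{equation}

Throughout this section we condition on the signs $\eps_j$ with $j\notin D$, and write $\sigma=\eps_D$. There is then a fixed vector $c\in\R^D$ such that
\[\langle u_i,X\rangle+b_i=(M\sigma+\tau Wg+c)_i\qquad(i\in D).\]
Put $\eta=d^{-3}$. For $\sigma\in\{-1,1\}^D$, define
\[E_\sigma=\{y\in\R^J:\ \sigma_i(M\sigma+\tau Wy+c)_i<1-\eta w_i\text{ for all }i\in D\}.\]
If $X\in Q$ but $g\notin E_\sigma$, then $\sigma_i(M\sigma+\tau Wg+c)_i\in[1-\eta w_i,1)$ for some $i\in D$. This is impossible when $w_i=0$. Otherwise, given $\sigma$, this variable is Gaussian with standard deviation $\tau w_i$, and it lies in that interval with probability at most $\eta/\tau$. Writing $\gamma$ for the standard Gaussian measure on $\R^J$, we obtain
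\begin{equation}\label{eq-margin}
\PP(X\in Q)\le\frac{n\eta}{\tau}+2^{-n}\sum_\sigma\gamma(E_\sigma).
\end{equation}
We now translate each $E_\sigma$. Let $h_\sigma=W^{\mathsf T}\sigma/\tau$ and $F_\sigma=E_\sigma-h_\sigma$. Thus $y\in F_\sigma$ if and only if
\begin{equation}\label{eq-F}
\sigma_i\big((M+WW^{\mathsf T})\sigma+\tau Wy+c\big)_i<1-\eta w_i\qquad\text{for all }i\in D.
\end{equation}

\subsection*{Estimating a single overlap}
Suppose that $F_\sigma$ and $F_{\sigma'}$ have a common point, where $\sigma\ne\sigma'$. Let $z=(\sigma-\sigma')/2$, let $I\subset D$ be the support of $z$, and put
\[a=A^{\mathsf T}z=U^{\mathsf T}z-z.\]
Note that $a_J=W^{\mathsf T}z$. We will show that $a$ is not too short, and that a fixed proportion of it lies in the coordinates $S\setminus I$.

For $i\in I$ we have $\sigma_i=z_i=-\sigma_i'$. Averaging the inequalities (\ref{eq-F}) for $\sigma$ and $\sigma'$ at the common point gives
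\begin{equation}\label{eq-slack}
s_i:=1-z_i\big((M+WW^{\mathsf T})z\big)_i>\eta w_i\ge0\qquad(i\in I).
\end{equation}
Since $U$ is orthogonal, $|a|^2=2|z|^2-2\langle z,Mz\rangle$. Summing over $I$ therefore gives
\begin{equation}\label{eq-slack_sum}
0<\sum_{i\in I}s_i=\tfrac12|a|^2-|a_J|^2.
\end{equation}
In particular $a\ne0$. By (\ref{eq-sizes}), (\ref{eq-slack}) and (\ref{eq-slack_sum}),
\[|a|\le\sqrt2\sum_{i\in I}\theta_i\le\sqrt{2d}\sum_{i\in I}w_i<\frac{\sqrt{2d}}{2\eta}|a|^2,\]
and so
\begin{equation}\label{eq-long}
|a|>\eta\sqrt{2/d}.
\end{equation}

Next we bound $a_I$. We have $Az=Mz-z$ and $Aa_J=WW^{\mathsf T}z$, so
\begin{equation}\label{eq-zs}
z_is_i=-\big(A(z+a_J)\big)_i\qquad(i\in I).
\end{equation}
As $|z+a_J|^2=|z|^2+|W^{\mathsf T}z|^2\le2n$, this implies that $s_i\le2\theta_i\sqrt n\le1/10$. Together with (\ref{eq-slack_sum}), it follows that $\sum_{i\in I}s_i^2\le|a|^2/20$. Moreover, the identity in (\ref{eq-A}) gives
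\[a_D=M^{\mathsf T}z-z=-A(z+a).\]
Comparing this with (\ref{eq-zs}), we see that $a_i=z_is_i-(Aa_S)_i$ for $i\in I$. Hence
\[|a_I|\le\Big(\frac1{\sqrt{20}}+\frac1{\sqrt{200}}\Big)|a|<\frac12|a|.\]
We also have $|a_J|^2<|a|^2/2$ by (\ref{eq-slack_sum}). We conclude that
\begin{equation}\label{eq-concentrated}
|a_{S\setminus I}|^2>\tfrac14|a|^2.
\end{equation}

\subsection*{Estimating the multiplicity}
Consider the positive semidefinite matrix $B=\sum_{j\in S}v_jv_j^{\mathsf T}$, whose trace is at most $\kappa$. Let $H$ be the span of its eigenvectors with eigenvalue greater than $1/8$. Then $\dim H\le8\kappa$, and $H$ does not depend on $\sigma$ or $\sigma'$.

For $j\in S\setminus I$, hypothesis (b) gives $\langle a,v_j\rangle=\sum_{i\in I}z_iU_{ij}=a_j$. Thus, by (\ref{eq-concentrated}),
\[\tfrac14|a|^2<\langle a,Ba\rangle\le\kappa|\Pi_Ha|^2+\tfrac18|a|^2.\]
Combining this with (\ref{eq-long}), we obtain
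\[|\Pi_HA^{\mathsf T}\sigma-\Pi_HA^{\mathsf T}\sigma'|=2|\Pi_Ha|>\frac{2|a|}{\sqrt{8\kappa}}>\frac{\eta}{\sqrt{\kappa d}}.\]

Now fix any $y\in\R^J$. We have shown that the points $\Pi_HA^{\mathsf T}\sigma$, for those $\sigma$ with $y\in F_\sigma$, are more than $\eta/\sqrt{\kappa d}$ apart. They all lie in the ball of radius $\sqrt n$ about the origin of $H$. Comparing volumes, and using $\kappa\le n\le\sqrt d$, we find that their number is at most
\[\big(1+2\sqrt{n\kappa d}/\eta\big)^{8\kappa}\le(1+2d^4)^{8\kappa}\le d^{40\kappa}=e^{n/10}.\]
Integrating over $y$ gives
\begin{equation}\label{eq-multiplicity}
\sum_\sigma\gamma(F_\sigma)\le e^{n/10}.
\end{equation}

\subsection*{Estimating the cost of the translations}
By a change of variables and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq-shift}
\gamma(E_\sigma)=\int_{F_\sigma}e^{-\langle h_\sigma,y\rangle-|h_\sigma|^2/2}\,d\gamma(y)\le e^{|h_\sigma|^2/2}\,\gamma(F_\sigma)^{1/2}.
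\end{equation}
Apply (\ref{eq-hoeffding}) with $s=\sqrt{8L}$ to each column of $W$. For all but a proportion $2d^{-3}$ of the vectors $\sigma$, we get
\[|W^{\mathsf T}\sigma|^2\le8L\sum_{i\in D}w_i^2\le\frac L{50},\qquad\text{and hence}\qquad|h_\sigma|^2\le800L^2.\]
We insert (\ref{eq-shift}) into (\ref{eq-margin}) for these $\sigma$, and use the concavity of the square root together with (\ref{eq-multiplicity}). This gives
\[\PP(X\in Q)\le\frac{n\eta}\tau+2d^{-3}+e^{400L^2}\big(2^{-n}e^{n/10}\big)^{1/2}.\]
The first term is $O(d^{-5/2}\sqrt L)$. The last is at most $\exp(400L^2-n/4)\le\exp(-100L^2)$. So the right-hand side is at most $d^{-2}$, whatever the signs on which we conditioned. This proves Lemma \ref{lem-small}.

\section{Finding a Set with Many Exits}\label{s-exits}
If $f$ sends almost every index to the same index $j$, then a set with many exits must avoid $j$. In this way each cube can rule out one coordinate. The following purely combinatorial lemma says that the cubes cannot do much better than that.

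\begin{lemma}\label{lem-exits}
There is an absolute constant $c_0$ with the following property. Let $f_1,\dots,f_m:[d]\to[d]$ have no fixed points, and suppose that $t=d-m\ge c_0L$. Then there is a set $S_0\subset[d]$ which has at least $t/(2\cdot10^5)$ exits with respect to each $f_k$.
\end{lemma}

\subsection*{Setup}
We first construct a fractional version of $S_0$. Let $\Omega$ be the compact convex set of all $p\in[0,1]^d$ for which $P:=\sum_jp_j\ge t$. For $p\in\Omega$, define probability measures $\nu_1,\dots,\nu_m$ on $[d]$ by
\[\nu_k(j)=\frac1P\sum_{i:\,f_k(i)=j}p_i.\]
Let $\psi:[0,1]\to[0,1]$ be equal to $0$ on $[0,1/2]$, equal to $1$ on $[3/4,1]$, and linear in between. Define a continuous map $\Phi$ on $\Omega$ by
\[\Phi(p)_j=\Big(1-\sum_{k=1}^m\psi(\nu_k(j))\Big)_+.\]
For each $k$, at most one $j$ has $\nu_k(j)>1/2$, so $\alpha_k:=\sum_j\psi(\nu_k(j))$ lies in $[0,1]$. Therefore
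\[\sum_j\Phi(p)_j\ge d-\sum_k\alpha_k=t+\sum_k(1-\alpha_k)\ge t.\]
Thus $\Phi$ maps $\Omega$ to itself, and by Brouwer's theorem it has a fixed point. From now on $p$ is this fixed point, and $P$, $\nu_k$ and $\alpha_k$ refer to it.

For each $k$, list $[d]$ as $j_{k,1},\dots,j_{k,d}$ in order of nonincreasing $\nu_k$-mass. Put $G_{k,r}=\{j_{k,1},\dots,j_{k,r}\}$ for $0\le r\le d$. The fixed point equation gives
\begin{equation}\label{eq-fixed}
\sum_k(1-\alpha_k)\le P\quad\text{and}\quad p_{j_{k,1}}\le1-\alpha_k.
\end{equation}

We now pass to an actual set by random sampling followed by deletion. Let $\delta=10^{-4}$, and form $R\subset[d]$ by including each $j$ independently with probability $\delta p_j$. Define integers $r_k$ as follows. If $\nu_k(j_{k,1})\ge1/8$ and $j_{k,1}\notin R$, let $r_k=0$. Otherwise, let $r_k$ be the largest $r\ge2$ with $|R\cap G_{k,r}|>r/2$, or $0$ if there is no such $r$. Put
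\[S_0=R\setminus\bigcup_{k=1}^mG_{k,r_k}\quad\text{and}\quad Z_{k,r}=G_{k,r}\cup([d]\setminus R).\]
Note that $Z_{k,r_k}$ is disjoint from $S_0$.

\subsection*{Estimating the mass outside \texorpdfstring{$S_0$}{S0}}
We claim that, with probability one,
\begin{equation}\label{eq-mass}
\nu_k(Z_{k,r_k})\ge1/8\qquad\text{for every }k.
\end{equation}
This is immediate if $\nu_k(j_{k,1})\ge1/8$ and $j_{k,1}\notin R$, so suppose otherwise. Write $\lambda_r=\nu_k(j_{k,r})$ and $\lambda_{d+1}=0$. Then $\lambda_1<3/4$, since $\lambda_1\ge3/4$ would give $\alpha_k=1$, and hence $j_{k,1}\notin R$ by (\ref{eq-fixed}). By the choice of $r_k$, we have $|Z_{k,r_k}\cap G_{k,r}|\ge r/2$ for every $r\ge2$. Summation by parts now gives
\[\nu_k(Z_{k,r_k})=\sum_{r=1}^d(\lambda_r-\lambda_{r+1})\,|Z_{k,r_k}\cap G_{k,r}|\ge\sum_{r=2}^d(\lambda_r-\lambda_{r+1})\frac{r-1}2=\frac{1-\lambda_1}2\ge\frac18.\]

\subsection*{Estimating the deletions}
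For $r\ge2$ we have
\[\PP(r_k=r)\le(1-\alpha_k)\,2^r\delta^{\lfloor r/2\rfloor+1}.\]
Indeed, this event requires $\lfloor r/2\rfloor+1$ elements of $G_{k,r}$ to lie in $R$, which proves the bound when $\alpha_k=0$. When $\alpha_k>0$ we have $\nu_k(j_{k,1})>1/2$, so $j_{k,1}$ must lie in $R$ and can be taken as one of these elements. By (\ref{eq-fixed}), it is chosen with probability at most $\delta(1-\alpha_k)$, and the bound follows again. Summing, and using (\ref{eq-fixed}) once more,
\[\E\sum_kr_k\le P\sum_{r\ge2}r2^r\delta^{\lfloor r/2\rfloor+1}\le33\delta^2P.\]
By Markov's inequality, with probability at least $1/2$,
\begin{equation}\label{eq-deleted}
|R\setminus S_0|\le\sum_kr_k\le66\delta^2P\le\frac{\delta P}{100}.
\end{equation}

\subsection*{Estimating the exits}
Fix $k$ and $r$. In the graph with edges $\{i,f_k(i)\}$, every subgraph has at most as many edges as vertices, and so has a vertex of degree at most $2$. Hence $[d]$ can be split into three classes so that $i$ and $f_k(i)$ always lie in different classes.

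Take one class $\Gamma$, and condition on $R\setminus\Gamma$. This determines the set $\Gamma'=\{i\in\Gamma:f_k(i)\in Z_{k,r}\}$. By (\ref{eq-chernoff}) with $\mu=\delta P$, we have
\[|R\cap\Gamma'|\ge\delta\sum_{i\in\Gamma'}p_i-\frac{\delta P}{48}\]
except with probability at most $\exp(-\delta P/4608)$. There are at most $3d(d+1)$ choices of $k$, $r$ and $\Gamma$, and $P\ge c_0L$. So if $c_0$ is large enough, then with probability greater than $1/2$ we have, for all $k$ and $r$ simultaneously,
\begin{equation}\label{eq-count}
|\{i\in R:\ f_k(i)\in Z_{k,r}\}|\ge\delta P\Big(\nu_k(Z_{k,r})-\frac1{16}\Big).
\end{equation}
Choose an outcome for which (\ref{eq-mass}), (\ref{eq-deleted}) and (\ref{eq-count}) all hold, and take $r=r_k$. Every index counted in (\ref{eq-count}) which belongs to $S_0$ is an exit of $S_0$ for $f_k$. So the number of exits is at least
\[\frac{\delta P}{16}-\frac{\delta P}{100}\ge\frac{\delta t}{20}=\frac t{2\cdot10^5}.\]
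This proves Lemma \ref{lem-exits}.

\section{Proof of Theorem \ref{thm-main}}\label{s-proof}
\subsection*{Choosing \texorpdfstring{$S$}{S}}
The upper bound is Lemma \ref{lem-step}. For the lower bound we may assume that $d$ is large. Set
\[\rho=\frac1{4800L},\qquad N=\Big\lceil\frac{9L}{\rho^2}\Big\rceil,\qquad K=\lceil3\cdot10^8NL\rceil.\]
Then $\rho N=O(L^2)$ and $K=O(L^4)$. Suppose that we are given
\[m\le d-2\cdot10^5K\]
cubes. We will show that they do not cover $C_d$.

Apply Lemma \ref{lem-exits} to the maps $f$ associated with these cubes. We obtain a set $S_0$ with at least $K$ exits for each cube. Form $S\subset S_0$ by keeping each element independently with probability $\rho$. Any exit of $S_0$ which is kept is an exit of $S$. We claim that for each given cube $Q$,
\begin{equation}\label{eq-claim}
\pi_S(Q)\le d^{-2}\quad\text{with probability }1-O(d^{-3})\text{ over the choice of }S.
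\end{equation}
Fix $Q$. Call an exit $i$ of $S_0$ \textit{steep} if $\theta_i^2>1/(800\rho N)$, and \textit{flat} otherwise. At least $K/2$ exits are of the same kind.

\subsection*{The case of many steep exits}
Suppose that at least $K/2$ exits are steep. By (\ref{eq-chernoff}), at least $\rho K/4$ of them lie in $S$, except with probability at most $e^{-\rho K/16}\le d^{-3}$. When this happens,
\[\sum_{i\in S}\theta_i^2\ge\frac K{3200N}\ge80000L,\]
and Lemma \ref{lem-large} gives $\pi_S(Q)\le d^{-2}$.

\subsection*{The case of many flat exits}
Suppose that at least $K/2$ exits are flat. For $I\subset[d]$, let $V(I)$ be the span of the vectors $u_i-e_i$ with $i\in I$. Taking the trace of the projection, we have
\begin{equation}\label{eq-trace}
\sum_{j=1}^d|\Pi_{V(I)}e_j|^2=\dim V(I)\le|I|.
\end{equation}
We first find a set $\Lambda$ of $N$ flat exits, not depending on $S$, such that
\begin{equation}\label{eq-Lambda}
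\sum_{j\in\Lambda}|\Pi_{V(\Lambda\setminus\{j\})}e_j|^2\le\rho N.
\end{equation}
To do so, choose a uniformly random $N$-tuple of distinct flat exits. Given all but one of its entries, the remaining entry is uniform on a set of at least $K/2-N\ge K/4$ indices. By (\ref{eq-trace}), its contribution to the sum in (\ref{eq-Lambda}) has mean at most $4N/K$. The whole sum therefore has mean at most $4N^2/K\le\rho N$, and so $\Lambda$ exists.

Now let $D=S\cap\Lambda$ and $n=|D|$. By (\ref{eq-chernoff}), except with probability at most $2e^{-\rho N/8}\le d^{-3}$,
\begin{equation}\label{eq-n}
\rho N/2\le n\le2\rho N.
\end{equation}
When this holds, we have $2000L^2\le n\le\sqrt d$, and hypothesis (a) of Lemma \ref{lem-small} is satisfied. For hypothesis (b), define
\[v_j=\begin{cases}\Pi_{V(\Lambda\setminus\{j\})}e_j&\text{if }j\in D,\\[2pt] \Pi_{V(D)}e_j&\text{if }j\in S\setminus\Lambda.\end{cases}\]
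If $i\in D$ and $i\ne j$, then $u_i-e_i$ lies in the subspace used to define $v_j$. Hence
\[\langle u_i-e_i,v_j\rangle=\langle u_i-e_i,e_j\rangle=U_{ij},\]
as required.

It remains to bound the lengths. The quantity $\sum_{j\in D}|v_j|^2$ is a sum of independent random variables in $[0,1]$, one for each $j\in\Lambda$, and its mean is at most $\rho^2N$ by (\ref{eq-Lambda}). By (\ref{eq-chernoff}), it is at most $2\rho^2N$, except with probability at most $e^{-\rho^2N/3}\le d^{-3}$. Next, condition on any $D$ satisfying (\ref{eq-n}). Then $\sum_{j\in S\setminus\Lambda}|v_j|^2$ is a sum of independent random variables in $[0,1]$, one for each $j\in S_0\setminus\Lambda$, and its mean is at most $\rho n\le2\rho^2N$ by (\ref{eq-trace}). So it is at most $4\rho^2N$, except with probability at most $d^{-6}$. Altogether, with probability $1-O(d^{-3})$, we have both (\ref{eq-n}) and
\[\sum_{j\in S}|v_j|^2\le6\rho^2N\le12\rho n=\frac n{400L}.\]
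Lemma \ref{lem-small} then gives $\pi_S(Q)\le d^{-2}$. This completes the proof of (\ref{eq-claim}).

\subsection*{Finding an uncovered point}
There are fewer than $d$ cubes, so by (\ref{eq-claim}) we can fix one set $S$ with $\pi_S(Q)\le d^{-2}$ for all of them. The corresponding random point $X$ lies in their union with probability at most $1/d$. By (\ref{eq-inside}), it lies outside $C_d$ with probability at most $2/d$. Hence some point of $C_d$ is not covered, and
\[q(d)>d-2\cdot10^5K=d-O(\log^4d).\]
This proves Theorem \ref{thm-main}.

Finally, by Lemma \ref{lem-step}, the integer $d+1-q(d)$ is a nondecreasing function of $d$ which vanishes at $d=1$. It increases at every $d$ for which $q(d+1)\ne q(d)+1$, and by Theorem \ref{thm-main} it is $O(\log^4d)$. Corollary \ref{cor-main} follows.

\end{document}
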